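# On the worst-case measurement-dependent variance in quantum neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum neural network that measures $m$ qubits implements an observable with $2^m$ equally degenerate eigenvalues. Kardashin and Antipin showed that this restriction raises the prediction variance, and computed the effect for a state of rank two mixed with white noise. We determine the worst-case effect for arbitrary states. When predicting the weight in a mixture of two states with optimal variance $V$, the worst-case excess variance is of order $V^{5/3}2^{-2m/3}+V^2 2^{-m}$, even if only one qubit is left unmeasured. One auxiliary qubit lowers the number of measured qubits needed for a nearly optimal variance from $\log V$ to $\log\log V$. For general regression with labels in $[0,1]$, the worst-case excess mean squared error is asymptotically $\frac{2^{1/3}}{6}2^{-2m/3}$ without auxiliary qubits and $\frac13 4^{-m}$ with one. Equal degeneracy therefore costs more than the limited number of eigenvalues. Finally, for states of rank $r$, we show that $r+1$ eigenvalues suffice to attain the quantum Cramér–Rao bound, and we find the sharp loss for every smaller number.

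## I. Introduction

In regression on quantum data, the label of a state is predicted by the expectation value of a trained observable [1,2]. The number of shots needed for a given precision is proportional to the variance of that observable. Many architectures, notably quantum convolutional neural networks (QCNNs) [3], measure only a few qubits, so it matters how much variance this adds.

Kardashin and Antipin [1] answered this question in two cases. For a state of rank at most two mixed with the maximally mixed state, they found the optimal observable on $m<n$ of the $n$ qubits. Its variance, averaged over the label, is $\frac16+\frac{1}{2(2^m-1)}$. For pure states in a real two-dimensional subspace, they showed that two outcomes attain the quantum Cramér–Rao bound. They attributed the added variance mainly to the number of distinct eigenvalues. They also noted the role of degeneracy, and suggested Naimark's extension as a remedy.

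Related restrictions appear in other settings. Len et al. [4] and Zhou, Michalakis and Gefen [5] optimized the Fisher information over operations preceding a fixed measurement. The latter showed that unitaries are optimal for pure states but can be worse than channels for mixed states. Bashir et al. [6] characterized the observables reachable from a fixed readout. Classically, Bhatt et al. [7] and Pensia, Jog and Loh [8] showed that limiting the number of outcomes costs at most a logarithmic factor in mutual information or in suitable $f$-divergences. Quantizers with constrained cells have also been studied [9,10]. There the weight of each cell is prescribed, whereas a projector prescribes how many basis states a cell contains, whatever their probabilities.

Here we drop the assumptions on the states and obtain matching upper and lower bounds, which to our knowledge were not known. They separate the cost of having few eigenvalues from the cost of equal degeneracy.

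Section II states the problem, and Section III reduces it to an assignment problem. Section IV presents the results for mixtures, for arbitrary training sets and for states of bounded rank. Section V concludes. The proofs are in the Appendices.

## II. Problem statement

Let the labeled states act on $n$ qubits. A *readout of type $(m,a)$* attaches $a$ auxiliary qubits in the state $|0\rangle$, applies any unitary, measures $m\ge1$ qubits, and reports a real number $\lambda_k$ on outcome $k$. Put

$$d=2^n,\qquad K=2^m,\qquad B=2^{n+a-m}.$$

The measured observable is

$$M=\sum_{k=1}^K\lambda_k\Lambda_k,\qquad \operatorname{rank}\Lambda_k=B, \tag{1}$$

with orthogonal projectors $\Lambda_k$. Its mean $\langle M\rangle_\rho$ and variance $\Delta^2_\rho M$ are evaluated in $\rho\otimes|0\rangle\langle0|$. The two circuits of [1] are the types $(m,0)$ and $(m,m)$. Since the unitary is arbitrary, our lower bounds hold for every ansatz.

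We consider both tasks of [1]. In the first, $\rho_\alpha=\alpha\rho^{(1)}+(1-\alpha)\rho^{(2)}$, where now $\rho^{(1)}\ne\rho^{(2)}$ are arbitrary. The optimal total variance is

$$V_{m,a}=\inf\left\{\int_0^1\Delta^2_{\rho_\alpha}M\,d\alpha\ :\ \langle M\rangle_{\rho_\alpha}=\alpha\ \text{ for all }\alpha\right\}, \tag{2}$$

where $M$ ranges over readouts of type $(m,a)$. We write $V$ for the optimum over all observables.

In the second task, a training set $\{(\rho_j,\alpha_j)\}$ with probabilities $\pi_j$ is given. For weights $w_{\rm ls},w_{\rm var}>0$, one minimizes

$$\mathcal L(M)=\sum_j\pi_j\left[w_{\rm ls}\big(\alpha_j-\langle M\rangle_{\rho_j}\big)^2+w_{\rm var}\,\Delta^2_{\rho_j}M\right]. \tag{3}$$

The *excess loss* is the infimum of $\mathcal L$ over type $(m,a)$ minus its minimum over all observables. For unit weights, $\mathcal L$ is the mean squared error of a single shot.

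## III. Methods

Both tasks amount to approximating an observable $X$ in a state $\sigma$. Define the distortion

$$\mathcal D_{m,a}(\sigma,X)=\inf_M\operatorname{Tr}\left[(\sigma\otimes|0\rangle\langle0|)\,(M-X\otimes\mathbb 1)^2\right], \tag{4}$$

with $M$ of type $(m,a)$. Write $X=\sum_{i=1}^d x_i|i\rangle\langle i|$. We call $i$ a *level*, with *value* $x_i$ and *mass* $p_i=\langle i|\sigma|i\rangle$.

An *assignment* is an array $t_{ik}\ge0$ with

$$\sum_k t_{ik}=1,\qquad \sum_i t_{ik}\le B. \tag{5}$$

It sends the fraction $t_{ik}$ of level $i$ to outcome $k$. The *size* of a collection of such fractions is their sum, regardless of mass. For $a=0$ we have $KB=d$, so every outcome has size exactly $B$.

**Lemma 1.** *The distortion satisfies*

$$\mathcal D_{m,a}(\sigma,X)\le\inf_{t,\lambda}\sum_{i,k}t_{ik}\,p_i\,(x_i-\lambda_k)^2, \tag{6}$$

*with equality if $\sigma$ is diagonal in the basis $\{|i\rangle\}$.*

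We call the sum in (6) the *cost*. The next lemma shows what an auxiliary qubit changes.

**Lemma 2.** *Let the levels be divided into $N\le K$ classes.*

*(i) If $a\ge1$ and $N\le K-\lceil2^{-a}K\rceil+1$, there is an assignment in which no outcome mixes different classes.*

*(ii) Let $a=0$ and $\theta=1-(N-1)/K$. There are disjoint sets of outcomes $O_1,\dots,O_N$, numbers $\epsilon_j\in[0,1/K]$, and an assignment with the following property. Every level sends the fraction $\theta$ to the set of its own class, a further fraction $\epsilon_j$ to each $O_j$, and the rest to outcomes outside these sets.*

Thus one auxiliary qubit allows any projective measurement with $K/2+1$ outcomes. Without it, the construction adds noise of strength about $N/K$. Both lemmas are proved in Appendix A.

Below, $I_c$ and $I_q$ are the classical and quantum Fisher information. We use the standard bounds [1,11]

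$$\frac{\Delta^2_{\rho_\alpha}M}{|\partial_\alpha\langle M\rangle_{\rho_\alpha}|^2}\ge\frac1{I_c}\ge\frac1{I_q}. \tag{7}$$

## IV. Results

### A. Convex combination of arbitrary states

The unrestricted optimum is $V=1/I_q(\rho_{1/2})-1/12$ [1]. It is at least $1/6$, and it is large when the two states are hard to distinguish.

**Theorem 1.** *There are universal constants $C,c>0$ with the following properties. For every pair of $n$-qubit states and every $1\le m\le n$,*

$$V_{m,0}-V\le C\left(\frac{V^{5/3}}{K^{2/3}}+\frac{V^2}{K}\right), \tag{8}$$

$$V_{m,1}-V\le C\,V\min\{s,s^2\},\qquad s=\frac{\ln(2+V)}{K}. \tag{9}$$

*Both bounds are tight for every $V\ge2$ and every $m\ge1$:*

*(i) For every $n>m$, some pair with optimum $V$ satisfies the reverse of (8), with $c$ in place of $C$.*

*(ii) For all large $n$, some pair with optimum $V$ satisfies $V_{m,a}-V\ge cV\min\{s,s^2\}$ for every $a$.*

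The proof is in Appendix B, and we outline it here. We round the eigenvalues of the symmetric logarithmic derivative (SLD) to a logarithmic grid of relative spacing $\gamma$. This raises the variance by a relative amount of order $\gamma^2$. Without auxiliary qubits, the noise of Lemma 2(ii) adds a relative amount of order $V/(\gamma K)$. Balancing the two gives (8). For the converse, we place a few informative levels in an uninformative background, which every measurement is forced to mix with them.

The regime $s\ge1$ of (9) is the counterpart of the classical logarithmic bounds in [7,8]. The bound (8) and its converse have no such counterpart there.

#### 1. Number of measured qubits $m$

Suppose we require $V_{m,a}\le(1+\varepsilon)V$ for all pairs with optimum $V\ge2$, where $0<\varepsilon\le1$. By Theorem 1, the least sufficient number of measured qubits is

$$m=\begin{cases}\log_2V+\frac32\log_2\frac1\varepsilon+O(1),&a=0,\\[2pt] \log_2\ln V+\frac12\log_2\frac1\varepsilon+O(1),&a\ge1.\end{cases} \tag{10}$$

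For the single-qubit readout typical of a QCNN, the worst-case variance is of order $V^2$. One auxiliary qubit reduces it to order $V\ln V$. The variance $V_{1,0}$ also has an exact expression for every pair of states, given in Appendix B.5.

#### 2. An example with three eigenvalues

Let $\omega$ be the maximally mixed state on the complement of two basis vectors $|1\rangle$ and $|2\rangle$. For $0<\eta\le1/8$, take

$$\rho^{(1)}=\eta|1\rangle\langle1|+(1-\eta)\omega,\qquad \rho^{(2)}=\eta|2\rangle\langle2|+(1-\eta)\omega .$$

The optimal observable has only three distinct eigenvalues. By Lemma 2(i), type $(2,1)$ attains $V=\frac1{4\eta}-\frac1{12}$. Yet Eq. (B5) gives

$$V_{m,0}\ge\frac{1}{8K\eta^2}-\frac1{12}\qquad\text{for every }m<n .$$

For $m\ge2$ there is no shortage of eigenvalues, so this gap is due entirely to their equal degeneracy.

### B. Arbitrary training sets

For the loss (3) we also obtain the leading constants. Let $\mathcal C_{m,a}$ be the supremum of the excess loss, for unit weights, over all $n$ and all training sets with labels in $[0,1]$.

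**Theorem 2.** *Let $\kappa=2^{1/3}/6$. Then*

$$\kappa K^{-2/3}\big(1-(2K)^{-1/3}\big)^3\le\mathcal C_{m,0}\le\kappa K^{-2/3}\big(1+O(K^{-1/6})\big), \tag{11}$$

*and $\mathcal C_{m,0}\le\frac54K^{-2/3}$ for every $m$. For $1\le a\le m$,*

$$\frac{1-O(K^{-1/4})}{12(1-2^{-a})^2K^2}\le\mathcal C_{m,a}\le\frac{1}{12(1-2^{-a})^2K^2}. \tag{12}$$

*For arbitrary weights and labels, the excess loss is at most $\max\{w_{\rm ls},w_{\rm var}\}R^2\,\mathcal C_{m,a}$, where $R$ is the spectral width of an unrestricted minimizer. Among tasks with $R\le1$, its supremum is at least $\min\{w_{\rm ls},w_{\rm var}\}\,\mathcal C_{m,a}$.*

The proof is in Appendix C. It also shows that $K$ eigenvalues with freely chosen degeneracies give an excess of at most $1/(12(K-1)^2)$. Equal degeneracy therefore changes the exponent from $2$ to $2/3$. The first auxiliary qubit restores the exponent, and the remaining ones in (12) improve the leading constant by at most a factor of four.

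### C. States of bounded rank

The states behind the lower bounds in (8) and (11) have a large joint support. For states of low rank, the kernel can fill up the projectors at no cost, and only the number of eigenvalues matters.

**Theorem 3.** *Let $\rho_\alpha$ have rank $r$, an SLD, and $I_q>0$ at a given point $\alpha$. For every integer $K\ge2$ there is an observable $M$ with at most $K$ distinct eigenvalues such that, at this point,*

$$\frac{\Delta^2_{\rho_\alpha}M}{|\partial_\alpha\langle M\rangle_{\rho_\alpha}|^2}\le\max\left\{1,\frac r{K-1}\right\}\frac1{I_q}. \tag{13}$$

*If $K=2^m$ and $2^{n-m}\ge2r$, then $M$ can be taken of type $(m,0)$. For every $r$ and $K$, the factor in (13) is the best possible, even over all $K$-outcome generalized measurements.*

In particular, $r+1$ eigenvalues always attain the quantum bound, and $r$ eigenvalues may not. The case $r=1$ is known [4,11]. Here $M$ depends on the point $\alpha$, whereas the real two-dimensional families of [1] admit a single observable for all $\alpha$. The proof is in Appendix D.

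## V. Conclusion

We have determined the worst-case cost of measuring $m$ qubits in quantum regression. For mixtures of two arbitrary states, the answer holds up to universal constants, jointly in $m$ and in the optimal variance. For general training sets with equal weights, the leading constants are exact.

The number of distinct eigenvalues governs the variance for states of low rank. In general, equal degeneracy is the larger obstacle, and one auxiliary qubit removes it up to a constant factor in the worst case. Our upper bounds allow arbitrary unitaries. Whether shallow circuits can attain them for physically relevant states remains open.

## Appendix A: Reduction to assignments

*Proof of Lemma 1.* Put $E_k=\langle0|\Lambda_k|0\rangle$. These operators form a POVM with $\operatorname{Tr}E_k\le B$. Expanding the square shows that the trace in (4) equals

$$\sum_k\operatorname{Tr}\left[E_k(X-\lambda_k)\sigma(X-\lambda_k)\right]. \tag{A1}$$

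If $\sigma$ is diagonal, this is the cost of the assignment $t_{ik}=\langle i|E_k|i\rangle$. Hence $\mathcal D_{m,a}$ is at least the right-hand side of (6) in that case.

Now let $\sigma$ be arbitrary and fix $\lambda$. The cost is linear in $t$. The constraint matrix of (5) is the incidence matrix of a bipartite graph, so the polytope has integer vertices [12]. Some minimizer therefore has entries $0$ and $1$.

Put $|i\rangle|0\rangle$ in the range of $\Lambda_k$ when $t_{ik}=1$. Distribute the remaining product basis vectors so that every $\Lambda_k$ has rank $B$. Then $E_k$ is diagonal, and (A1) equals the cost. ∎

*Proof of Lemma 2.* Let class $j$ contain $d_j$ levels. We use the inequality

$$\sum_{j=1}^N\lceil z_j\rceil\le\Big\lceil\sum_jz_j\Big\rceil+N-1 .$$

For (i), take $z_j=d_j/B$, so that $\sum_jz_j=2^{-a}K$. Class $j$ fits into $\lceil z_j\rceil$ outcomes, and at most $K$ are used in total.

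For (ii), take $z_j=\theta d_j/B$, so that $\sum_jz_j=K-N+1$. We can thus choose disjoint sets $O_j$ of $\lceil z_j\rceil$ outcomes. With $\epsilon_j=(\lceil z_j\rceil-z_j)/K$, the set $O_j$ receives the size $\theta d_j+\epsilon_jd=B\lceil z_j\rceil$, which we divide equally among its outcomes. Each unused outcome receives the fraction $1/K$ of every level. The fractions of each level then sum to $\theta+(K-\sum_jz_j)/K=1$. ∎

## Appendix B: Predicting the weight in a mixture

### 1. Total variance and distortion

Put $\sigma=\rho_{1/2}$ and $\delta=(\rho^{(1)}-\rho^{(2)})/2$. Let $X$ solve $\sigma X+X\sigma=2\delta$ and vanish on the kernel of $\sigma$. Then $2X$ is the SLD at $\alpha=1/2$.

We have $\langle i|\delta|i\rangle=p_ix_i$ and $-\sigma\le\delta\le\sigma$. Writing $\mathbb E$ for the average with masses $p_i$, we get

$$|x_i|\le1,\qquad\mathbb Ex=0,\qquad I:=\mathbb Ex^2=I_q(\rho_{1/2})/4\le1 .$$

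For a POVM $\{E_k\}$, put $q_k=\operatorname{Tr}E_k\sigma$ and $\delta_k=\operatorname{Tr}E_k\delta$. Unbiasedness means $\sum_k\lambda_kq_k=\sum_k\lambda_k\delta_k=1/2$. The total variance is then $\sum_kq_k(\lambda_k-\frac12)^2-\frac1{12}$. By the Cauchy–Schwarz inequality, its minimum over $\lambda$ is

$$\Big(4\sum_k\delta_k^2/q_k\Big)^{-1}-\frac1{12},$$

as found in [1]. Let $J$ be the supremum of $\sum_k\delta_k^2/q_k$ over type $(m,a)$.

Expression (A1) equals $I-\sum_k(2\lambda_k\delta_k-\lambda_k^2q_k)$. Minimizing it over $\lambda$ and the measurement gives

$$J=I-\mathcal D_{m,a}(\sigma,X),\qquad V_{m,a}-V=\frac1{4I}\left(\frac IJ-1\right). \tag{B1}$$

Since $V\le\frac1{4I}\le\frac32V$, it suffices to estimate $I/J-1$. With $z=1/(IK)$, the bound (8) corresponds to $I/J-1=O(z^{2/3}+z)$.

Consider any assignment with values $\lambda_k$. Let $Y=\lambda_k$ when level $i$ is drawn with probability $p_i$ and then outcome $k$ with probability $t_{ik}$. Applying Lemma 1 to the best multiple of $Y$ gives

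$$J\ge(\mathbb E\,xY)^2/\mathbb EY^2. \tag{B2}$$

### 2. Upper bounds

We use the logarithmic companding grid of quantization theory [13]. Given $\tau\in(0,1]$, put $\Gamma=\ln(1+1/\tau)$. Choose an integer $\ell\ge\Gamma$, and set

$$\gamma=\Gamma/\ell\le1,\qquad y_j=\tau(e^{j\gamma}-1),\quad 0\le j\le\ell .$$

Then $y_\ell=1$. Define $y(x)$ by rounding $|x|$ up to one of $y_1,\dots,y_\ell$ and keeping the sign, with zero counted as positive. This defines $N=2\ell$ classes.

Since $y_j-y_{j-1}\le2\gamma(y_{j-1}+\tau)$ and $y_{j-1}\le e^{-\gamma}y_j$, we have

$$Q:=\mathbb E(y-x)^2\le8\gamma^2(I+\tau^2),\qquad S:=2\sum_{j=1}^\ell y_j^2\le\frac2{1-e^{-2\gamma}}\le\frac3\gamma .$$

Moreover, $G:=\mathbb E\,xy\ge I$. Orthogonal projection of $y$ onto $x$ gives $\mathbb Ey^2=G^2/I+\mathbb E(y-Gx/I)^2\le G^2/I+Q$. Therefore

$$I\,\mathbb Ey^2/G^2\le1+Q/I. \tag{B3}$$

*No auxiliary qubits.* Apply Lemma 2(ii). Give each set $O_j$ the grid value of its class, and give the other outcomes the value zero. Since $\mathbb Ex=0$, we have $\mathbb E\,xY=\theta G$ and $\mathbb EY^2\le\theta\,\mathbb Ey^2+S/K$. By (B2) and (B3),

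$$\frac IJ\le\frac{1+Q/I}{\theta}+\frac{Sz}{\theta^2}. \tag{B4}$$

Choose

$$\tau^2=\max\{I,1/K\},\qquad g=\min\{1,z^{1/3}\},\qquad\ell=\lceil\Gamma/g\rceil .$$

From $\ln2\le\Gamma\le1/\tau$ we get $g/3\le\gamma\le g$ and $N-1\le3/(g\tau)\le3K^{5/6}$.

For $m\ge16$ this implies $\theta\ge1/2$. As $\tau\ge I$, it also implies $1/\theta-1\le6z/g$. Finally, $Q/I\le8g^2(2+z)$ and $S\le9/g$. Substituting into (B4),

$$\frac IJ-1\le32g^2+\frac{58z}{g}\le90\max\{z^{2/3},z\}.$$

For $m<16$, use instead two classes with values $\pm1$, according to the sign of $x$. Then $\theta\ge1/2$, $\mathbb E\,xY\ge I/2$ and $\mathbb EY^2\le1$. Hence $I/J\le4/I\le2^{17}z$. This proves (8).

*One auxiliary qubit.* Take $\tau=\sqrt I$. Then $Q/I\le16\gamma^2$, and $\Gamma$ is within constant factors of $\ln(2+V)$.

If $K\ge4\Gamma$, take $\ell=K/4$. Lemma 2(i), (B2) and (B3) give $I/J-1\le256(\Gamma/K)^2$.

If $K<4\Gamma$, take $\ell=\lceil\Gamma\rceil\le3\Gamma$. By (B3) and Cauchy–Schwarz, the $2\ell$ classes, viewed as a measurement, satisfy $\sum_j\delta_j^2/q_j\ge I/17$. Keep the $K/2$ classes with the largest terms and merge the others into one class. Lemma 2(i) then gives $J\ge KI/(68\ell)$, so $I/J\le204\,\Gamma/K$. This proves (9).

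### 3. Lower bound without auxiliary qubits

Any masses $p_i$ and values $|x_i|\le1$ with $\mathbb Ex=0$ arise from the diagonal states $\rho^{(1,2)}=\sum_ip_i(1\pm x_i)|i\rangle\langle i|$. For these states Lemma 1 holds with equality. The assumptions $V\ge2$ and $n>m$ give $I\le1/8$ and $B\ge2$.

Let $T=\lceil z^{-1/3}\rceil\le K/2$. Take $2T$ *signal* levels with values $\pm(1-\frac j{2T})$, $0\le j<T$. Give them a common mass $q$ such that $\mathbb Ex^2=I$. Then $I/(2T)\le q\le2I/T$, so their total mass is at most $1/2$. The remaining *background* levels have value zero and a common mass $\beta\ge1/(2d)$.

Consider an outcome with value $\lambda$ that receives signal of size $u$. There are three cases.

- If $u\ge3/2$, all signal values but at most one are at distance at least $1/(4T)$ from $\lambda$. The cost is at least $(u-1)q/(16T^2)\ge uq/(48T^2)$.
- If $u<3/2$ and $|\lambda|\le1/4$, the signal costs at least $uq/16$.
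- If $u<3/2$ and $|\lambda|>1/4$, the background has size at least $B-3/2\ge B/4$. It costs at least $\beta B/64\ge u/(192K)$.

The sizes $u$ sum to $2T$. Hence

$$\frac IJ-1\ge\frac{\mathcal D_{m,0}}I\ge\min\left\{\frac1{48T^2},\frac{Tz}{96}\right\}.$$

For $z\le1$, this is at least $z^{2/3}/192$. For $z>1$, we have $T=1$ and it is at least $1/96$.

A second estimate holds when $T=1$, so that $q=I/2$. Let $t_+$ and $t_-$ be the fractions of the two signal levels in outcome $k$. Then $\delta_k=q(t_+-t_-)$ and

$$q_k\ge\beta(B-t_+-t_-)\ge\tfrac12\beta B\,(2-t_+-t_-)\ge\tfrac12\beta B\,|t_+-t_-|.$$

The numbers $|t_+-t_-|$ sum to at most $2$ over the outcomes. Therefore

$$J\le\frac{4q^2}{\beta B}\le2KI^2. \tag{B5}$$

For $z>1$ we conclude that $I/J-1\ge\max\{1/96,\,z/2-1\}\ge z/194$. This proves Theorem 1(i).

### 4. Lower bound with auxiliary qubits

Put $\Gamma'=\frac12\ln(1/I)\ge1$, $T=\max\{2K,\lceil\Gamma'\rceil\}$ and $\gamma=\Gamma'/T\le1$. Take $2T$ levels with values $\pm e^{-j\gamma}$, $0\le j<T$. A level with value $x$ has mass $I/(2Tx^2)\le1/(2T)$. The remaining mass is placed at the value zero.

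The $2T$ intervals $|\lambda-x|<\gamma|x|/4$ are disjoint, so at least $T$ of them contain no $\lambda_k$. Hence $\mathcal D_{m,a}\ge I\gamma^2/32$, where $\gamma\ge\frac12\min\{\Gamma'/K,1\}$.

Next, by (B1) and Lemma 1, $J$ is the supremum of $\sum_{i,k}t_{ik}p_i(2x_i\lambda_k-\lambda_k^2)$. With $v_i=\lambda_k/x_i$, outcome $k$ contributes at most

$$\frac I{2T}\sum_{0<v_i<2}2v_i\le\frac I{2T}\cdot\frac4{1-e^{-\gamma}}\le\frac{4I}{\Gamma'}.$$

Thus $I/J-1\ge\max\{\gamma^2/32,\ \Gamma'/(4K)-1\}$. Since $\Gamma'$ is within constant factors of $\ln(2+V)$, Theorem 1(ii) follows. ∎

### 5. Exact solution for one measured qubit

For a Hermitian matrix $A$, let $\Phi(A)$ be the sum of its $d/2$ largest eigenvalues minus the sum of the others. For every pair of states,

$$V_{1,0}=\frac{1}{4\max_{t\in\mathbb R}\left[\Phi(\delta-t\sigma)^2-t^2\right]}-\frac1{12}.$$

Indeed, a readout of type $(1,0)$ has the form $M=t\mathbb 1+hZ$, with $h\ge0$, $Z^2=\mathbb 1$ and $\operatorname{Tr}Z=0$. Then

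$$2\operatorname{Tr}\delta M-\operatorname{Tr}\sigma M^2=2h\operatorname{Tr}[(\delta-t\sigma)Z]-h^2-t^2 ,$$

and $J$ is the supremum of this expression. The maximum of the trace over $Z$ is $\Phi(\delta-t\sigma)$, and maximizing over $h$ gives the formula. For a pure state mixed with white noise, $\Phi=|1-t|/2$ and $V_{1,0}=2/3$, in agreement with [1].

## Appendix C: Arbitrary training sets

### 1. Excess loss and distortion

Let $X$ be an unrestricted minimizer of (3), and put $\sigma=\sum_j\pi_j\rho_j$. Replacing $M$ by $\langle0|M|0\rangle$ preserves means and does not increase variances. Hence $X\otimes\mathbb 1$ is also a minimizer on the extended space.

The loss is quadratic, so with $W=M-X\otimes\mathbb 1$,

$$\mathcal L(M)-\mathcal L(X)=\sum_j\pi_j\left[w_{\rm ls}\langle W\rangle_{\rho_j}^2+w_{\rm var}\Delta^2_{\rho_j}W\right].$$

The excess loss therefore lies between $\min\{w_{\rm ls},w_{\rm var}\}\mathcal D_{m,a}$ and $\max\{w_{\rm ls},w_{\rm var}\}\mathcal D_{m,a}$.

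For unit weights, $X$ solves Personick's equation $\sigma X+X\sigma=2\sum_j\pi_j\alpha_j\rho_j$ [14]. Take $X$ to vanish on the kernel of $\sigma$. Its other eigenvalues are then averages of the labels, so they lie in $[0,1]$.

Conversely, any masses $p_i$ and values $x_i\in[0,1]$ arise from the training states $|i\rangle$ with labels $x_i$ and probabilities $p_i$. For this set $X$ has zero loss, whatever the weights.

By Lemma 1, $\mathcal C_{m,a}$ thus equals both the supremum of $\mathcal D_{m,a}$ over $0\le X\le\mathbb 1$ and the supremum of the optimal cost. Rescaling $X$ gives the last two claims of Theorem 2. It remains to estimate the cost.

### 2. Upper bounds

For $a=0$, divide $[0,1]$ into $N=\lceil K^{1/3}\rceil$ equal intervals and use their midpoints as values. Lemma 2(ii), with the value $1/2$ on unused outcomes, gives a cost of at most $1/(4N^2)+(N-1)/K\le\frac54K^{-2/3}$.

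For the sharp constants we use a randomly shifted grid, as in dithered quantization [13]. Take the grid $(\mathbb Z+u)/N$ with $u$ uniform in $[0,1)$. Rounding any fixed point to this grid has mean squared error $1/(12N^2)$. So any collection of levels of total mass $P$ can be rounded, for some $u$, at a cost of at most $P/(12N^2)$.

Only the $N+1$ grid points in $[-\frac1{2N},1+\frac1{2N})$ are needed. Moving them into $[0,1]$ does not increase the cost. The resulting points $c_0,\dots,c_N$ satisfy $|c_j-j/N|\le\frac1{2N}$, and hence

$$\sum_j(x-c_j)^2\le N/3+1\qquad\text{for }x\in[0,1]. \tag{C1}$$

By convexity it is enough to check (C1) at $x=0$ and $x=1$, where it follows from $\sum_{j<N}(j+\frac12)^2\le N^3/3$.

For $1\le a\le m$, take $N=(1-2^{-a})K$. Lemma 2(i) accommodates the $N+1$ classes, which gives the upper bound in (12). With free degeneracies one can take $N=K-1$.

For $a=0$, take $N=\lceil(K/4)^{1/3}\rceil$ and $\eta=K^{-1/6}$. Let $K$ be large enough that $N+1\le(1-\eta)K$. Call a level *heavy* if $p_i>1/(\eta d)$, and *light* otherwise. More than $(1-\eta)d$ levels are light. Let $P$ be the total heavy mass. We build the assignment in three steps.

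1. Round the heavy levels to the points $c_j$, at a cost of at most $P/(12N^2)$.

2. For each $j$, add padding of size less than $B$ so that the levels sent to $c_j$ fill a whole number of outcomes. Take the padding in equal shares from all light levels. Each share is at most $1/((1-\eta)K)$, so the $N+1$ shares are available. By (C1), the padding costs at most $(1-P)(N/3+1)/((1-\eta)K)$.

3. What remains of the light levels has a size divisible by $B$. Order it by value and cut it into consecutive pieces of size $B$. Each piece becomes an outcome, with $\lambda_k$ at the midpoint of its range of values. A piece has mass at most $1/(\eta K)$, and the widths of the ranges sum to at most $1$. This step costs at most $1/(4\eta K)$.

The total is at most

$$\max\left\{\frac1{12N^2},\ \frac{N+3}{3(1-\eta)K}\right\}+\frac1{4\eta K}=\kappa K^{-2/3}\big(1+O(K^{-1/6})\big).$$

### 3. Lower bounds

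Both constructions use $T$ levels with values $i/T$, $1\le i\le T$, and $d-T$ background levels with value zero and equal masses. We may assume $\lambda_k\in[0,1]$. With $K$ fixed, we let $n\to\infty$ and then $T\to\infty$. The sums below converge uniformly in $\lambda$.

*The case $a=0$.* Give level $i$ the mass $\int_{(i-1)/T}^{i/T}x^2dx$, leaving the mass $2/3$ for the background. Every outcome contains background of size at least $B-T$. In the limit, the cost is at least

$$F=\int_0^1x^2\min_k(x-\lambda_k)^2\,dx+\frac2{3K}\sum_k\lambda_k^2 .$$

Put $b=(2K)^{-1/3}$ and $f(x)=(x-b)_+^2\le x^2$. For every $x$,

$$\min_k(x-\lambda_k)^2\ge b^2-\sum_k\big(b^2-(x-\lambda_k)^2\big)_+ .$$

The $k$th term of the sum has integral $4b^3/3=2/(3K)$ over the real line, and $f\le\lambda_k^2$ on its support. Multiplying by $f$ and integrating therefore gives

$$F\ge b^2\int_0^1f(x)\,dx=\frac{b^2(1-b)^3}{3}.$$

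Since $b^2/3=\kappa K^{-2/3}$, this is the lower bound in (11).

*The case $1\le a\le m$.* Put $\xi=K^{-1/4}$ and $N=(1-2^{-a})K$. Give the background the total mass $\xi$, and each other level the mass $(1-\xi)/T$.

Suppose fewer than $2^{-a}K$ outcomes have $\lambda_k\le\xi$. They hold a size of at most $d-B$, so background of size at least $B-T$ goes to values above $\xi$. In the limit this costs at least $2^a\xi^3/K>1/(12N^2)$.

Otherwise, at most $N$ values exceed $\xi$. Assigning each point of $[\xi,1]$ to its nearest value then divides this interval into at most $N+1$ pieces. A piece of length $w$ costs at least $(1-\xi)w^3/12$. By convexity, the total is at least $(1-\xi)^4/(12(N+1)^2)$.

The two alternatives together give the lower bound in (12). ∎

## Appendix D: States of bounded rank

### 1. Construction of the observable

Write $\rho=\rho_\alpha$ and $\partial_\alpha\rho=(\rho L+L\rho)/2$. Let $P$ project onto the support $\mathcal S$ of $\rho$. Choose a real $\mu$ that is not an eigenvalue of $PLP$ on $\mathcal S$, and set

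$$L'=\mu+(L-\mu)P\,[P(L-\mu)P]^{-1}P(L-\mu),$$

with the inverse taken on $\mathcal S$. This is a Schur complement completion, akin to prescribing a node in matrix Gaussian quadrature [15].

The operator $L'$ is Hermitian and $L'P=LP$, so $L'$ is also an SLD. Since $L'-\mu$ has rank at most $r$, it has at most $r+1$ distinct eigenvalues.

Measure $L'$, and let $N\le r+1$ outcomes have positive probability. Their probabilities $q_j$ and eigenvalues $x_j$ satisfy $\partial_\alpha q_j=q_jx_j$ and $\sum_jq_jx_j=0$. Hence

$$I_q=I_c=\sum_jq_jx_j^2=\sum_{i<j}q_iq_j(x_i-x_j)^2 .$$

Merging outcomes $i$ and $j$, with the weighted mean as the new eigenvalue, preserves the relations $\partial_\alpha q_j=q_jx_j$. It lowers $I_c$ by Ward's merging cost [16],

$$\frac{q_iq_j(x_i-x_j)^2}{q_i+q_j}.$$

If $\Delta$ is the least such cost, then $I_c\ge\Delta\sum_{i<j}(q_i+q_j)=\Delta(N-1)$. So some merge keeps at least the fraction $(N-2)/(N-1)$ of $I_c$. Repeating until at most $K$ outcomes remain leaves $I_c\ge\min\{1,(K-1)/r\}I_q$.

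Outcomes of zero probability can be attached to any other outcome. The resulting observable has $\Delta^2_\rho M=\partial_\alpha\langle M\rangle_{\rho_\alpha}=I_c$, which proves (13).

The subspace $\mathcal W=\mathcal S+L\mathcal S$ has dimension at most $2r$. It is invariant under all these projectors, and it supports both $\rho$ and $\partial_\alpha\rho$. If $2^{n-m}\ge2r$, we can redistribute $\mathcal W^\perp$ so that all $K$ projectors have rank $2^{n-m}$. This changes neither $q_j$ nor $\partial_\alpha q_j$.

### 2. Tightness

By (7), only the case $K\le r$ needs proof. On the span of $|0\rangle,\dots,|r\rangle$, take

$$\rho=\sum_{i<r}p_i|i\rangle\langle i|,\qquad \partial_\alpha\rho=\frac12\sum_{i<r}\sqrt{p_i}\,\big(|i\rangle\langle i+1|+|i+1\rangle\langle i|\big),$$

where $p_i\propto\varepsilon^{4i}$ for $i<r$, and $p_r=0$. Consecutive $p_i$ differ, so this derivative is generated by a unitary family. As $\varepsilon\to0$,

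$$I_q=\sum_{i<r}\frac{p_i}{p_i+p_{i+1}}\to r .$$

Consider a POVM with at most $K$ outcomes, and put $\lambda_k=\partial_\alpha q_k/q_k$ for those with $q_k>0$. Outcome $k$ contributes $f_k=q_k\lambda_k^2=\operatorname{Tr}E_kH(\lambda_k)$ to $I_c$, where

$$H(\lambda)=2\lambda\,\partial_\alpha\rho-\lambda^2\rho=\sum_{i<r}h_i,$$

$$h_i=s_i\big(|i\rangle\langle i+1|+|i+1\rangle\langle i|\big)-s_i^2|i\rangle\langle i|,\qquad s_i=\lambda\sqrt{p_i}.$$

We first bound each $f_k$. Let $j$ be the first index with $|s_j|\le1/\varepsilon$, or $j=r$ if there is none. The terms with $i>j$ have $|s_i|\le\varepsilon$ and total norm $O(\varepsilon)$. For $i<j$, put $\nu=2\varepsilon^2$. For small $\varepsilon$, completing the square gives

$$h_i\le(1+\nu)|i+1\rangle\langle i+1|-\frac{\nu s_i^2}{1+\nu}|i\rangle\langle i|\le(1+\nu)\big(|i+1\rangle\langle i+1|-|i\rangle\langle i|\big).$$

These terms telescope to at most $(1+\nu)|j\rangle\langle j|$. If $j<r$, the operator $|j\rangle\langle j|+h_j$ has eigenvalues $1$ and $-s_j^2$ on the span of $|j\rangle$ and $|j+1\rangle$. Thus the positive part of $H(\lambda)$ has trace at most $1+O(\varepsilon)$, uniformly in $\lambda$. Consequently $f_k\le1+O(\varepsilon)$.

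Call an outcome *common* if $|\lambda_k|\le1/\varepsilon$. For such an outcome $j=0$, and $h_0\le|1\rangle\langle1|$. Hence all common outcomes together contribute at most $1+O(\varepsilon)$. If at least two outcomes are common, it follows that $I_c\le K-1+O(\varepsilon)$.

Suppose instead that at most one is common. Each other outcome has $q_k=f_k/\lambda_k^2=O(\varepsilon^2)$ and $|\partial_\alpha q_k|=f_k/|\lambda_k|=O(\varepsilon)$. So exactly one outcome is common, with probability $1-O(\varepsilon^2)$ and derivative $O(\varepsilon)$. It contributes $O(\varepsilon^2)$, and again $I_c\le K-1+O(\varepsilon)$.

In both cases $I_c/I_q\le(K-1)/r+O(\varepsilon)$, uniformly over all POVMs. By (7), the factor in (13) cannot be lowered. ∎
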